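# A short proof of Oberlin's estimate for Bourgain's maximal operator composed with rough multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Oberlin proved $L^q$ bounds, $1<q<2$, for the composition of Bourgain's multi-frequency maximal operator with a sum of Fourier multipliers of bounded $r$-variation. We give a short proof. The multi-frequency Calderón–Zygmund decomposition and the scale-by-scale analysis of the original argument are replaced by two calculus facts about the function $e^{-t\,\mathrm{dist}(\eta,E)}$, where $E$ is a finite set. We also remove the $\epsilon$-loss from the theorem, use only one derivative of the bump functions, and enlarge the range of $r$.

## 1. Introduction

Write $\hat f(\eta)=\int f(x)e^{-i\eta x}\,dx$ and $T_mf=(m\hat f)^\vee$. For a function $u$ from a subset of $\mathbb R$ to a normed space, put
$$\operatorname{var}_r u=\sup_{x_0<\dots<x_L}\Big(\sum_{i=1}^L\|u(x_i)-u(x_{i-1})\|^r\Big)^{1/r},\qquad \|u\|_{V^r}=\sup\|u\|+\operatorname{var}_r u .$$

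For each dyadic interval $\omega$, let $\phi_\omega$ be a smooth function supported on $\omega$, and set $D_M=\sup_\omega|\omega|^M\|\phi_\omega^{(M)}\|_\infty$. Integrating from an endpoint of $\omega$ shows that $D_1\le D_M$ for all $M\ge1$. Given a finite nonempty set $\Xi\subset\mathbb R$, define
$$m_k=\sum_{|\omega|=2^{-k},\ \omega\cap\Xi\ne\emptyset}\phi_\omega,\qquad \Delta_k=T_{m_k},\qquad \Delta^*f=\sup_{k\in\mathbb Z}|\Delta_kf| .$$
Let $\Upsilon$ be a finite nonempty family of disjoint intervals, let $\psi_\upsilon$ be supported on $\upsilon\in\Upsilon$, and put $\Psi=T_\psi$ with $\psi=\sum_\upsilon\psi_\upsilon$. Finally, set
$$B_r=\max_{\xi\in\Xi}\Big\|\sum_{|\omega|=2^k}\phi_\omega(\xi)\Big\|_{V^r_k}=\max_{\xi\in\Xi}\|m_k(\xi)\|_{V^r_k},\qquad W_r=\max_{\upsilon\in\Upsilon}\|\psi_\upsilon\|_{V^r}.$$

**Theorem (Oberlin [10, Theorem 1.1]).** *Let $1<q<2$, $2<r<2q$ and $\epsilon>0$. For $M$ sufficiently large depending on $\epsilon$,*
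$$\|\Delta^*\Psi f\|_q\le C_{q,r,\epsilon}\,(|\Xi|+|\Upsilon|)^{\frac1q-\frac1r+\epsilon}\,(D_M+B_r)\,W_r\,\|f\|_q. \tag{1}$$

### Previous work

Oberlin's starting point is an $L^2$ estimate for $\Delta^*$ alone:
$$\|\Delta^*h\|_2\le C_r(1+\log|\Xi|)\,|\Xi|^{\frac12-\frac1r}(D_1+B_r)\|h\|_2,\qquad r>2. \tag{2}$$
This is the weighted form of Bourgain's lemma [3], due to Demeter, Lacey, Tao and Thiele [5, §8]. It is stated in this form in the introduction of [9].

To pass from (2) to (1), Oberlin reduces to step multipliers, as Coifman, Rubio de Francia and Semmes do in [4]. He then proves a weak $(1,1)$ bound using:

- the multi-frequency Calderón–Zygmund decomposition of Nazarov, Oberlin and Thiele [9], which rests on an inequality of Borwein and Erdélyi;
- a Whitney decomposition of each frequency interval;
- a case analysis in two scale parameters, with near and far spatial regions;
- a weighted Cotlar–Stein lemma.

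I know of no other proof of (1). Krause [8] simplified and sharpened the endpoint argument of [9], and obtained the $\epsilon$-free bound $|\Upsilon|^{1/q-1/2}$ for $\Psi$ alone. His proofs, like Bernicot's theory of multi-frequency singular integrals [2], use the decomposition of [9]. A smooth substitute for that decomposition, built from Gabor expansions, appears in [1].

### What is new

**Theorem 1.** *Suppose that $A\ge D_1$ and that $\|\Delta^*h\|_2\le A\|h\|_2$ for all $h\in L^2$. If $1<q<2$, $1\le r<\infty$ and $\frac1q-\frac12<\frac1r$, then*
$$\|\Delta^*\Psi f\|_q\le C_{q,r}\,A\,(|\Xi|+|\Upsilon|)^{\frac1q-\frac12}\,W_r\,\|f\|_q .$$

Oberlin's theorem follows at once. Take $A$ from (2), and note that $r<2q$ gives $\frac1r>\frac1{2q}>\frac1q-\frac12$.

The proof of Theorem 1 occupies Sections 2 and 3, and it needs none of the four ingredients listed above. Its only outside tools are Plancherel's theorem, the ordinary Calderón–Zygmund stopping intervals and Marcinkiewicz interpolation.

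We follow the scheme of Duong and McIntosh [6], in which each bad piece of $f$ is smoothed by a semigroup. The new point is the choice of semigroup. Its symbol is $e^{-t\,\mathrm{dist}(\eta,E)}$, where $E$ contains $\Xi$ and the jumps of the multiplier. Differentiating this symbol twice controls the good part. Differentiating it once controls the bad part, at all scales simultaneously.

A reader who accepts the published estimate (2), as [10] does, can stop after Section 3. For completeness, the appendix derives (2) from Lépingle's inequality, and does so without the logarithm. Together with Theorem 1, this gives a sharper result.

**Corollary 2.** *Inequality (1) holds with $\epsilon=0$ and $M=1$ whenever $1<q<2<r<\frac{2q}{2-q}$.*

The exponent $\frac1q-\frac1r$ cannot be lowered; see Section 4.

**Conventions.** By density we take $f\in L^1\cap L^2$. By monotone convergence we restrict $k$ to a finite interval of integers; no constant depends on this interval. The only structural facts about the smooth functions $m_k$ that we use are
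$$|m_k'|\le D_12^k,\qquad m_k(\eta)=0\ \text{ if }\operatorname{dist}(\eta,\Xi)>2^{-k}. \tag{3}$$

## 2. Step multipliers

**Proposition 3.** *Let $A$ be as in Theorem 1, and let $E\supset\Xi$ be a set of $N$ points. Suppose that $|s|\le1$ and that $s$ is constant on each component of $\mathbb R\setminus E$. Then*
$$|\{\Delta^*T_sf>\lambda\}|\le CA\sqrt N\,\|f\|_1/\lambda\qquad(\lambda>0).$$

Dividing the $\phi_\omega$ by $A$, we may assume $A=1$, so that $D_1\le1$. We may also assume that $s$ has compact support. Indeed, the finitely many $m_k$ vanish outside a bounded interval, and cutting $s$ off there adds at most two points to $E$.

For $t>0$ put
$$d(\eta)=\operatorname{dist}(\eta,E),\qquad p_t=e^{-td},\qquad Q_t=T_{p_t},\qquad P_t(x)=\frac1\pi\,\frac{t}{t^2+x^2}.$$
The operators $Q_t$ are self-adjoint, and $Q_tQ_{t'}=Q_{t+t'}$.

**Lemma 4.** *Let $K_t=\max_k\big|\big(m_k\,s\,(1-p_t)\big)^\vee\big|$. Then*
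$$\text{(a)}\quad|\check p_t|\le 2NP_t,\qquad\qquad\text{(b)}\quad\int_{|x|\ge t}K_t(x)\,dx\lesssim\sqrt N .$$

*Proof.* (a) The function $d$ is piecewise linear, with slopes $\pm1$ and $2N-1$ corners. Away from the corners $p_t''=t^2p_t$, and at each corner $p_t'$ jumps by at most $2t$. So the distribution $t^2p_t-p_t''$ is a measure of total variation at most $4Nt$. Taking inverse Fourier transforms gives $(t^2+x^2)|\check p_t(x)|\le 4Nt/2\pi$.

(b) Put $\sigma=s(1-p_t)$. Since $1-p_t$ vanishes at every jump of $s$, the function $\sigma$ is Lipschitz. With $w=\min(t,1/d)$, we have almost everywhere
$$|\sigma'|\le te^{-td}\le w,\qquad|\sigma|\le\min(td,1)=dw .$$
Since $d\le\operatorname{dist}(\cdot,\Xi)$, property (3) gives
$$\sum_k|m_k'\sigma|^2\le d^2w^2\sum_{2^k\le1/d}4^k\le\tfrac43w^2 .$$
By the product rule,
$$-ix\,(m_k\sigma)^\vee=\Delta_k\big[(\sigma')^\vee\big]+(m_k'\sigma)^\vee .$$
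Therefore
$$|x|K_t\le\Delta^*\big[(\sigma')^\vee\big]+\Big(\sum_k|(m_k'\sigma)^\vee|^2\Big)^{1/2}.$$
The $L^2$ bound for $\Delta^*$ and Plancherel's theorem now yield
$$\|xK_t\|_2^2\lesssim\|w\|_2^2\le N\int_{\mathbb R}\min(t,1/|\eta|)^2\,d\eta=4Nt .$$
By Cauchy–Schwarz, as in the classical proof of Hörmander's multiplier theorem,
$$\int_{|x|\ge t}K_t\le(2/t)^{1/2}\|xK_t\|_2\lesssim\sqrt N.\qquad\square$$

*Proof of Proposition 3.* Let $\alpha=\lambda/\sqrt N$. Let $I$ range over the maximal dyadic intervals on which the average of $|f|$ exceeds $\alpha$. These intervals are disjoint. With $f_I=f1_I$ and $f_0=f-\sum_If_I$, we have
$$|f_0|\le\alpha\ \text{ a.e.},\qquad\|f_I\|_1\le2\alpha|I|,\qquad\sum_I|I|\le\|f\|_1/\alpha .$$
Write $f=g+\sum_Ib_I$, where
$$g=f_0+\sum_IQ_{|I|}f_I,\qquad b_I=f_I-Q_{|I|}f_I .$$

*The good part.* Take two of the intervals, with $|J|\le|I|$, and put $t=|I|+|J|$. For $x\in I$ and $y\in J$, the difference $x-y$ ranges over an interval of length $t$. On that interval $P_t$ varies by a factor of at most $e$, because $|(\log P_t)'|\le1/t$. Also $P_t\le2P_{|I|}$. So Lemma 4(a) gives
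$$\begin{aligned}|\langle Q_{|I|}f_I,Q_{|J|}f_J\rangle|=|\langle Q_tf_I,f_J\rangle|&\le2N\|f_I\|_1\|f_J\|_1\sup_{x\in I,\,y\in J}P_t(x-y)\\&\lesssim N\alpha^2\int_I\int_JP_{|I|}(x-y)\,dy\,dx .\end{aligned}$$
The intervals $J$ are disjoint and $\int P_{|I|}=1$, so the sum over all $J$ with $|J|\le|I|$ is $\lesssim N\alpha^2|I|$. By symmetry,
$$\Big\|\sum_IQ_{|I|}f_I\Big\|_2^2\lesssim N\alpha^2\sum_I|I| .$$
The same holds for every subfamily of intervals, so the series defining $g$ converges in $L^2$, and hence so does $\sum_Ib_I$. Since $\|f_0\|_2^2\le\alpha\|f\|_1$, we obtain
$$\|\Delta^*T_sg\|_2^2\le\|g\|_2^2\lesssim N\alpha\|f\|_1 .$$

*The bad part.* We have $\Delta^*T_sb_I\le K_{|I|}*|f_I|$. So Lemma 4(b) gives
$$\int_{\mathbb R\setminus3I}\Delta^*T_sb_I\lesssim\sqrt N\,\|f_I\|_1 .$$

*Conclusion.* Each $\Delta_kT_s$ is continuous from $L^2$ to $L^\infty$, so $\Delta^*T_sf\le\Delta^*T_sg+\sum_I\Delta^*T_sb_I$. Setting aside $\bigcup_I3I$ and applying Chebyshev's inequality to each part, we get
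$$|\{\Delta^*T_sf>\lambda\}|\lesssim\Big(\frac1\alpha+\frac{N\alpha}{\lambda^2}+\frac{\sqrt N}\lambda\Big)\|f\|_1=\frac{3\sqrt N}\lambda\|f\|_1.\qquad\square$$

The operator $\Delta^*T_s$ has norm at most $A$ on $L^2$. Marcinkiewicz interpolation and homogeneity therefore give, for every step function $s$ with jumps in $E$,
$$\|\Delta^*T_sf\|_q\le C_q\,A\,|E|^{\frac1q-\frac12}\,\|s\|_\infty\|f\|_q,\qquad1<q<2. \tag{4}$$

## 3. Proof of Theorem 1

It remains to approximate $\psi$ by step functions. This device is from [4], and we include its proof. Single points count as intervals.

**Lemma 5.** *Let $u$ map $X\subset\mathbb R$ to a normed space, with $\operatorname{var}_ru<\infty$, and let $L\ge1$ be an integer.*

*(a) $X$ can be cut into at most $L$ intervals of $X$, on each of which $\|u(x)-u(y)\|\le L^{-1/r}\operatorname{var}_ru$.*

*(b) If $\sup\|u\|\le1$ and $\operatorname{var}_ru\le L^{1/r}$, then $u=\sum_{j\ge0}s_j$ uniformly, where $s_j$ is a step function with at most $2^{j+1}L$ steps, with values in the span of $u(X)$, and with $\sup\|s_j\|\le3\cdot2^{-j/r}$.*

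*Proof.* (a) Let $v(x)$ be the $r$-th power of the $r$-variation of $u$ on $X\cap(-\infty,x]$. For $x<y$ we have $\|u(y)-u(x)\|^r\le v(y)-v(x)$. Cut $[0,(\operatorname{var}_ru)^r]$ into $L$ equal intervals and take their preimages under the nondecreasing function $v$.

(b) Apply (a) with $2^jL$ in place of $L$, and freeze $u$ at one point of each interval. This gives a step function $u_j$ with $\sup\|u-u_j\|\le2^{-j/r}$. Take $s_0=u_0$ and $s_j=u_j-u_{j-1}$ for $j\ge1$. $\square$

*Proof of Theorem 1.* Normalize $W_r=\frac12$, so that $|\psi|\le1$. Each increment of $\psi$ involves at most two of the $\psi_\upsilon$, so
$$(\operatorname{var}_r\psi)^r\le2^{r-1}\sum_\upsilon(\operatorname{var}_r\psi_\upsilon)^r\le|\Upsilon| .$$
Write $\psi=\sum_js_j$ by Lemma 5(b) with $L=|\Upsilon|$. The series converges uniformly and $m_k\hat f\in L^1$, so $\Delta^*\Psi f\le\sum_j\Delta^*T_{s_j}f$ pointwise.

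Apply (4) to $s_j$, with $E$ the union of $\Xi$ and the jumps of $s_j$. This gives
$$\|\Delta^*\Psi f\|_q\lesssim_qA\sum_{j\ge0}2^{-j/r}\big(|\Xi|+2^{j+1}|\Upsilon|\big)^{\frac1q-\frac12}\|f\|_q\lesssim_{q,r}A\,(|\Xi|+|\Upsilon|)^{\frac1q-\frac12}\|f\|_q,$$
because $\frac1q-\frac12<\frac1r$. $\square$

This completes the proof of Oberlin's theorem.

## 4. Two remarks

**Variation norms.** Sections 2 and 3 use only that $\max_k|\cdot|$ is a norm on sequences that is dominated by a constant times the $\ell^2$ norm. The same is true of $\|\cdot\|_{V^\rho}$ for $\rho\ge2$. So Theorem 1 holds with $\|\Delta_k\,\cdot\,\|_{V^\rho_k}$ in place of $\Delta^*$, in both hypothesis and conclusion. For $2<r<\rho$, [9, Theorem 4.3] supplies the hypothesis with
$$A=C_{r,\rho}(1+\log|\Xi|)\,|\Xi|^{(\frac12-\frac1r)\frac\rho{\rho-2}}(D_1+B_r).$$
This proves Oberlin's variational estimate [10, Theorem 1.2] as well.

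**Sharpness.** Take $\Psi$ to be the identity and $\Xi=\{l+\frac13:1\le l\le n\}$. For $1\le k\le n$, the point $l+\frac13$ lies one third or two thirds of the way along its dyadic interval $\omega$ of length $2^{-k}$. Let $\phi_\omega$ be $n^{-1/r}e^{-2\pi ikl/n}$ times a fixed bump, rescaled to $\omega$ and equal to $1$ on its middle half. Let all other $\phi_\omega$ vanish. Then $D_M+B_r\lesssim_M1$.

Put $\mathcal D(x)=\sum_{l=1}^ne^{ilx}$ and $f(x)=e^{ix/3}\chi(\tau x)\mathcal D(x)$, where $0\ne\hat\chi\in C_c^\infty$ and $\tau>0$ is small. Then $\|f\|_q\lesssim_qn^{1-1/q}\tau^{-1/q}$, while
$$\Delta^*f(x)=n^{-1/r}|\chi(\tau x)|\max_{1\le k\le n}|\mathcal D(x-2\pi k/n)|\gtrsim n^{1-1/r}|\chi(\tau x)| .$$
So the operator norm on $L^q$ is $\gtrsim_q n^{1/q-1/r}$.

## Appendix. The $L^2$ estimate, without the logarithm

**Proposition 6.** *Let $2<r<\infty$ and $n=|\Xi|$. Then $\|\Delta^*f\|_2\le C_r\,n^{\frac12-\frac1r}(D_1+B_r)\|f\|_2$.*

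Implicit constants now depend on $r$. Steps 1 and 2 below are versions of Bourgain's entropy and averaging arguments [3]; see also [5, §8]. Step 4 replaces the Rademacher–Menshov argument of [5, 9], which is the source of the logarithm.

We quote Lépingle's inequality in its standard convolution form [3, §3], [7]. For a Schwartz function $\varphi$ and $\varphi_k=2^{-k}\varphi(2^{-k}\cdot)$, it states that $\big\|\|\varphi_k*h\|_{V^r_k}\big\|_2\lesssim_\varphi\|h\|_2$.

Let $S_k$ have symbol $1_{[-1,1]}(2^k\eta)$. If $\hat\varphi(0)=1$, then $\sum_k|\hat\varphi(2^k\eta)-1_{[-1,1]}(2^k\eta)|^2\lesssim1$. So Plancherel's theorem gives
$$\big\|\,\|S_kh\|_{V^r_k}\big\|_2\lesssim\|h\|_2. \tag{5}$$

**Step 1: chaining.** *If a finite sequence $(u_k)$ lies in a subspace of $L^2(\mu)$ of dimension at most $n$, then*
$$\big\|\max_k|u_k|\big\|_{L^2(\mu)}\lesssim n^{\frac12-\frac1r}\|(u_k)\|_{V^r(L^2(\mu))}. \tag{6}$$

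Normalize the variation norm to be $1$, and decompose $u=\sum_js_j$ by Lemma 5(b) with $L=1$. Since $s_j$ takes at most $2^{j+1}$ values, bounding the maximum by a square sum gives $\|\max_k|s_j(k)|\|_{L^2(\mu)}\lesssim2^{j/2-j/r}$.

If $(e_i)$ is an orthonormal basis of the subspace, then also $|s_j(k)|\lesssim2^{-j/r}(\sum_i|e_i|^2)^{1/2}$ pointwise. This gives the alternative bound $n^{1/2}2^{-j/r}$. Summing the smaller of the two bounds over $j$ proves (6).

**Step 2: separated frequencies.** *If $\Theta$ is a $2^{-a}$-separated set of at most $n$ points, then*
$$\Big\|\max_{k\ge a}\Big|\sum_{\xi\in\Theta}e^{i\xi x}S_kh_\xi(x)\Big|\Big\|_2\lesssim n^{\frac12-\frac1r}\Big(\sum_\xi\|h_\xi\|_2^2\Big)^{1/2}. \tag{7}$$

By dilation assume $a=0$. Put $H_k(x,y)=\sum_\xi e^{i\xi x}S_kh_\xi(y)$, and choose a Schwartz function $\chi$ with $\hat\chi=1$ on $[-1,1]$. For $k\ge0$ we have $H_k(x,x)=\int\chi(x-y)H_k(x,y)\,dy$. Since $|\chi|\lesssim P_1$, Cauchy–Schwarz gives
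$$\int\max_k|H_k(x,x)|^2\,dx\lesssim\iint\max_k|H_k(x,y)|^2P_1(x-y)\,dx\,dy .$$
Fix $y$ and let $d\mu=P_1(x-y)\,dx$. By separation,
$$\Big\|\sum_\xi c_\xi e^{i\xi x}\Big\|_{L^2(\mu)}^2\le\sum_{\xi,\xi'}|c_\xi||c_{\xi'}|e^{-|\xi-\xi'|}\lesssim\sum_\xi|c_\xi|^2 .$$
So (6) and Minkowski's inequality (as $r\ge2$) bound the inner integral by a constant times $n^{1-2/r}\sum_\xi\|S_kh_\xi(y)\|_{V^r_k}^2$. Integrating in $y$ and using (5) proves (7).

**Step 3: freezing the symbols.** Normalize $D_1+B_r=1$ and $\|f\|_2=1$. Put $\delta=\operatorname{dist}(\cdot,\Xi)$, and let $R_k$ have symbol $1_{\{\delta\le2^{-k}\}}$.

Let $\ell_\xi\in(0,\infty]$ be half the distance from $\xi\in\Xi$ to the next point of $\Xi$ on its right, and put $J_\xi=[\xi,\xi+\ell_\xi)$. These intervals and their left-hand analogues partition $\mathbb R$ up to a finite set. The two families are treated symmetrically, so assume that $f=\sum_\xi f_\xi$ with $\hat f_\xi=1_{J_\xi}\hat f$. Put
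$$F_k=\sum_\xi m_k(\xi)f_\xi,\qquad U_k=R_kF_k .$$
For $\eta\in J_\xi$, property (3) gives
$$\big|m_k(\eta)-m_k(\xi)1_{\{\delta(\eta)\le2^{-k}\}}\big|\le2^k\delta(\eta)\,1_{\{2^k\delta(\eta)\le1\}} .$$
The squares of the right side sum over $k$ to at most $\frac43$. Hence $\sum_k\|\Delta_kf-U_k\|_2^2\le\frac43$, and it suffices to estimate $\max_k|U_k|$.

At each frequency, the symbols defining $F_k$ and $U_k$ have $V^r_k$ norm at most $2$. By Plancherel and Minkowski, $(F_k)$ and $(U_k)$ therefore have $V^r(L^2)$ norm $\lesssim1$.

**Step 4: blocks of scales.** Cut the range of $k$ into at most $2n$ blocks, on each of which

1. $\|F_k-F_l\|_2\lesssim n^{-1/r}$ for all $k,l$ in the block;
2. the set $\{\xi:\ell_\xi>2^{-k}\}$ does not depend on $k$.

The first condition needs at most $n-1$ cuts, by Lemma 5(a). The second needs at most $n$, since the set increases with $k$. For $k$ in a block $[a,b]$, write
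$$U_k=U_a+R_k(F_k-F_a)+(R_k-R_a)F_a .$$
We show that the maximum of each term, over all blocks and all $k$, has $L^2$ norm $\lesssim n^{1/2-1/r}$.

*First term.* Apply (6) to the at most $2n$ functions $U_a$.

*Second term.* Expand $F_k-F_a$ in the orthonormal system $e_\xi=f_\xi/\|f_\xi\|_2$, omitting any $f_\xi$ that vanish. By condition 1 and Cauchy–Schwarz,
$$|R_k(F_k-F_a)|\lesssim n^{-1/r}\Big(\sum_\xi\max_l|R_le_\xi|^2\Big)^{1/2}.$$
The right side does not depend on $k$ or on the block. Since $|R_le_\xi|=|S_l(e^{-i\xi\cdot}e_\xi)|$, it has norm $\lesssim n^{1/2-1/r}$ by (5).

*Third term.* This equals $R_kG_a-R_aG_a$, where $G_a=(R_a-R_b)F_a$. We have $|\hat G_a|\le|\hat f|\,1_{\{2^{-b}<\delta\le2^{-a}\}}$. These frequency sets are disjoint for different blocks, so $\sum_a\|G_a\|_2^2\le1$.

Only intervals $J_\xi$ with $\ell_\xi>2^{-b}$ contribute to $G_a$. By condition 2 these have $\ell_\xi>2^{-a}$, so the corresponding points $\xi$ are $2^{-a}$-separated. Applying (7) with $h_\xi=e^{-i\xi\cdot}\,T_{1_{J_\xi}}G_a$ gives
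$$\big\|\max_{k\ge a}|R_kG_a|\big\|_2\lesssim n^{\frac12-\frac1r}\|G_a\|_2 .$$
Bounding the maximum over blocks by a square sum completes the proof of Proposition 6, and hence of Corollary 2. $\square$
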